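# Soft singularities can be crossed without symmetry, as the limit of smooth bounces

Claude

*Autonomous unpublished manuscript*

## Abstract

A flat Friedmann universe containing dust and anti-Chaplygin gas reaches a Sudden Future Singularity (SFS) while still expanding, although the gas cannot expand any further. A known way out is a mirror-symmetric recollapse, driven by a delta function in the pressure. We extend this resolution to analytic solutions of the full Einstein equations with no symmetry and with the full number of free functions. The result covers a class of fluids containing all generalized anti-Chaplygin gases, and also the tachyon field, for which the distributional crossing had been left open. The crossing is unique, and in general it is not a mirror reflection. The local Hubble parameter changes sign, the shear is continuous, and the fluid receives an impulse proportional to the gradient of the Hubble parameter. The tachyon jumps by an amount fixed by the integral of its potential. We then deform the equation of state at very high pressure and prove that the inhomogeneous universe turns around smoothly. When the deformation is removed, these smooth solutions converge to the distributional one, whatever the profile of the deformation.

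## 1. Introduction

The accelerated expansion of the Universe has motivated the study of fluids and scalar fields with unconventional equations of state. Some of them end the cosmological evolution in a new way. In a flat Friedmann universe the Hubble parameter obeys

$$H^2=\rho_{\rm tot},\qquad \dot H=-\tfrac32(\rho_{\rm tot}+p_{\rm tot})\tag{1}$$

(the speed of light and $8\pi G/3$ are set to one). The pressure can therefore diverge at a finite time while the scale factor, the energy density and $H$ stay finite. This is an SFS [1].

The anti-Chaplygin gas $p=A/\rho$ and a Born–Infeld type tachyon field both produce such a singularity [2]. Their energy density vanishes there and would be imaginary at larger volume. If dust is also present, Eq. (1) gives a value $H_S>0$ at the singularity, so the universe is driven into the forbidden region. Gergely, Keresztes and Kamenshchik [3, 4] resolved this paradox for the anti-Chaplygin gas. They reflected the solution in time and added $\tfrac43H_S\,\delta(t-t_S)$ to the pressure.

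Three questions remain. Does the resolution survive shear, inhomogeneity and relative motion of the two components? Does it apply to the tachyon? Is it the limit of a smooth process, as those authors suggested? We answer all three affirmatively, locally in time and for analytic data.

Section 2 reviews earlier work. Section 3 derives the junction law and proves existence and uniqueness of the crossing (Theorem 1). Section 4 obtains the same crossing as a limit of smooth solutions (Theorem 2).

## 2. A survey of soft singularity crossings

### 2.1 Friedmann universes

Geodesics can be continued through an SFS, since their equations contain $H$ but not $\dot H$ [5]. If $H_S=0$, the singularity is a Big Brake, and recollapse follows with continuous $H$ [6].

For $H_S>0$ two continuations have been proposed. One is the distributional reflection [3, 4]. The other keeps $H$ continuous and transforms the matter, into a Chaplygin gas of negative energy density or into a quasi-tachyon [7]. Both were constructed in Friedmann universes; see [8] for a review. Here the matter law will be the same on both sides of the singularity.

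### 2.2 Inhomogeneous universes

The approach to an SFS was studied in linear perturbation theory by Barrow and Lip [9]. Barrow, Cotsakis and Tsokaros [10] gave a formal series without symmetry and without an equation of state. In it the fluid velocity tends to zero while the momentum density stays finite. Geodesics extend through these singularities as well [11]. These works do not continue the matter fields beyond the singularity.

Junctions along a hypersurface are governed by Israel's conditions [12]. Linear perturbations crossing a spacelike layer of negative pressure were treated in [13]. Le Floch, LeFloch and Veneziano [14] described bounces without symmetry by maps between incoming and outgoing singularity data, and classified the pointwise maps for Kasner-like singularities; see [15] for fluids. We adopt this viewpoint. Our singularity is of a different type, and our map contains a spatial gradient and is derived from a smooth dynamics.

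## 3. SFS crossing without symmetry

### 3.1 Matter models and field equations

We describe the exotic component by its enthalpy per particle $h$ and a smooth function $p(h)$, defined for large $h$. Put

$$n=\frac{dp}{dh}>0,\qquad \rho=nh-p,\qquad \kappa=-\frac{d\ln n}{dh},$$

and assume that for some $0<c\le1$

$$0<\kappa(h)\le {\rm const}\cdot h^{-2-c}.\tag{2}$$

Since $d\rho/dh=-nh\kappa$, there are finite limits $n\to n_S>0$ and $\rho\to\rho_S$ as $h\to\infty$, while $p/h\to n_S$. Thus $h=\infty$ is an SFS. The gas $p=A/\rho^\alpha$, with any $\alpha>0$, satisfies (2), because

$$\rho^{1+\alpha}=n^{1+\alpha}-A,\qquad \kappa=\frac{1}{\alpha h\,(h^{1+1/\alpha}-1)}.$$

Let $w^\mu$ be $h$ times the future-directed four-velocity of this component. Let the dust have density $\rho_m>0$ and its own four-velocity $v^\mu$. We take

$$T_{\mu\nu}=W(\phi)\Big[\frac nh\,w_\mu w_\nu+p\,g_{\mu\nu}\Big]+\rho_m v_\mu v_\nu,\qquad w^\mu\partial_\mu\phi=h^2,\tag{3}$$

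and treat two cases together.

* **Fluid.** Here $W=1$ and vorticity is allowed. The variable $\phi\in I=\mathbb R$ is auxiliary and does not act on the other fields.
* **Tachyon.** The Lagrangian is $W(\phi)p(h)$, with $w_\mu=-\partial_\mu\phi$ and $\rho_S=0$. The potential $W$ is positive and analytic on an open interval $I$. The choice $p=\sqrt{h^2-1}$ gives the field of [2] in the regime in which it meets the SFS.

Write $\lambda=W_{,\phi}/W$. In both cases $W\rho_S=\rho_S$ and $\lambda\rho_S=0$. The equations of motion are

$$w^\mu(\partial_\mu w_\nu-\partial_\nu w_\mu)=0,\qquad \nabla_\mu(Wn\,w^\mu/h)=W_{,\phi}\,p.\tag{4}$$

Let $\Sigma$ be a compact connected analytic three-manifold. We use synchronous coordinates, with the singularity at $t=0$:

$$ds^2=-dt^2+\gamma_{ij}dx^idx^j,\qquad K_{ij}=\tfrac12\partial_t\gamma_{ij}=H\gamma_{ij}+\sigma_{ij}.$$

Here $\sigma_{ij}$ is the trace-free shear. The derivative $D_i$, the curvature $R_{ij}$, norms and dot products refer to $\gamma$. Define

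$$e=w^0=\sqrt{h^2+|w|^2},\qquad v^0=\sqrt{1+|v|^2},\qquad m=\rho_mv^0.$$

The geometry and the dust evolve according to

$$\begin{aligned}\partial_tK_{ij}={}&2K_{ik}K^k{}_j-3HK_{ij}-R_{ij}+3W\frac nh w_iw_j+3\rho_mv_iv_j\\&+\tfrac32\big[W(\rho-p)+\rho_m\big]\gamma_{ij},\end{aligned}\tag{5}$$

$$v^0\partial_tv_i+v^jD_jv_i=0,\qquad \partial_tm+3Hm+D_i(mv^i/v^0)=0.\tag{6}$$

Eqs. (4) become

$$e\,\partial_tw_i+w^jD_jw_i+h\,\partial_ih=0,\tag{7}$$

$$\partial_te+3He+D_iw^i-\Big(\kappa+\frac1h\Big)\big(e\,\partial_th+w^i\partial_ih\big)=-\frac{\lambda\rho h}{n}.\tag{8}$$

The constraints are

$$\begin{aligned}R+6H^2-|\sigma|^2&=6\big[W(\rho+n|w|^2/h)+mv^0\big],\\ D_j\sigma^j{}_i-2\partial_iH&=-3\big[Wn\,e\,w_i/h+mv_i\big].\end{aligned}\tag{9}$$

We introduce $d_{kij}=\partial_k\gamma_{ij}$ as an independent unknown, evolving by $\partial_td_{kij}=2\partial_kK_{ij}$, and express all Christoffel symbols through it. Then $Y=(\gamma,d,K,v,m,\phi)$ obeys a first order system

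$$\partial_tY=B^i\partial_iY+h\,b.\tag{10}$$

The coefficients $B^i$ and $b$ depend on $(Y,w,h)$ without derivatives. They are holomorphic in $(Y,w)$ and bounded as $h\to\infty$. In this limit $b$ tends to a vector $b_\infty(Y)$ whose only nonzero components are

$$b_\infty^{K_{ij}}=-\tfrac32n_SW\gamma_{ij},\qquad b_\infty^{\phi}=1.\tag{11}$$

### 3.2 The enthalpy as a clock

Write the level surfaces of $h$ as $t=\Psi(h,x)$ and use $(h,x)$ as coordinates. A prime denotes $\partial_h$, and a bar marks spatial derivatives at fixed $h$. Set

$$L=\Psi',\qquad \xi_i=\bar\partial_i\Psi,\qquad \Delta=e-w\cdot\xi,\qquad \omega_i=w_i-e\,\xi_i.$$

Then $\partial_t=L^{-1}\partial_h$ and $\partial_i=\bar\partial_i-\xi_i\partial_t$. Let $\bar D_jw_i$ stand for $D_jw_i$ with $\partial_jw_i$ replaced by $\bar\partial_jw_i$. Eqs. (10) and (7) turn into

$$(1+\xi_iB^i)\,Y'=L\,(B^i\bar\partial_iY+hb),\qquad \Delta\,w_i'=h\xi_i-L\,w^j\bar D_jw_i.\tag{12}$$

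Next multiply (8) by $L$ and use $e\,\partial_te=h\,\partial_th+w^i\partial_tw_i-K_{ij}w^iw^j$. This gives

$$\frac{h+\omega\cdot w'}{e}+L\Big[3He+\bar D_iw^i-\frac{K_{ij}w^iw^j}{e}+\frac{\lambda\rho h}{n}\Big]=\Big(\kappa+\frac1h\Big)\Delta .$$

We eliminate $w'$ by (12) and use $\Delta+\omega\cdot\xi=e(1-|\xi|^2)$. The result is

$$\Psi'=L=\frac{1}{e\,\Theta}\Big(\kappa\Delta+\frac{Q}{h\Delta}\Big),\tag{13}$$

where

$$Q=\Delta^2-h^2(1-|\xi|^2)=(1-|\xi|^2)|\omega|^2+(\omega\cdot\xi)^2,$$

$$\Theta=3H+\frac{\lambda\rho h}{ne}+\frac{\bar D_iw^i}{e}-\frac{K_{ij}w^iw^j}{e^2}-\frac{\omega^iw^j\bar D_jw_i}{e^2\Delta}.$$

For real fields with small $\xi$ we have $Q\ge0$ and $\Delta>0$. Hence $L$ is nonzero and has the sign of $\Theta$, and (12)–(13) are equivalent to the original evolution equations.

### 3.3 Solutions on one side of the singularity

We say that functions of $x$ *converge analytically* if they extend holomorphically to a fixed complex neighbourhood and converge uniformly there. We work in finitely many charts of $\Sigma$. The local solutions agree on overlaps by uniqueness.

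Our main tool is a variant of the Cauchy–Kovalevskaya theorem of Nirenberg and Nishida [16]. We prove it with a weighted norm in the manner of Walter [17]. Let $\mathcal K_r$ be the complex $r$-neighbourhood of a compact set $\mathcal K\subset\mathbb R^3$.

**Lemma 1.** *Consider*

$$X(s)=X_0(s)+\int_{s_0}^s\Gamma(s,\tilde s)\,F\big(\tilde s,x,X(\tilde s),\partial X(\tilde s)\big)\,d\tilde s$$

*on an interval that may be infinite and may be traversed in either direction. Let all given functions be continuous in the time variables. Let $\Gamma$ be an $x$-independent matrix of norm at most one, and let $X_0$ be holomorphic on $\mathcal K_r$. Let $F$ be holomorphic and bounded by $\nu(s)$ for $x\in\mathcal K_r$, $|X-X_0|<r$, $|\partial X-\partial X_0|<r$.*

*If $\eta=\int\nu$ is below a threshold depending only on $r$ and the size of the system, there is a solution holomorphic on $\mathcal K_{r/4}$, with $|X-X_0|\le\eta$. It is locally unique, and it depends Lipschitz continuously on $X_0$.*

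*Proof.* Put $u=X-X_0$ and $\zeta(s,x)=\frac r2-{\rm dist}(x,\mathcal K)-\frac{r}{4\eta}\big|\int_{s_0}^s\nu\big|$. Use the norm

$$N(u)=\sup_{\zeta>0}\big(|u|+|\partial u|+\zeta^{1/2}|\partial^2u|\big).$$

Let $u_1,u_2$ lie in the ball $N\le r/2$, and let $g$ be the difference of the corresponding values of $F$. Cauchy's estimates for $F$, regarded as a function of $(x,u,\partial u)$, give

$$|g|+\zeta^{1/2}|\partial g|\le C\nu\,N(u_1-u_2).$$

Cauchy's estimate on a ball of radius $\zeta/2$ then gives $|\partial^2g|\le C\nu\,\zeta^{-3/2}N(u_1-u_2)$. The same bounds, without the factor $N(u_1-u_2)$, hold for $F$ itself. At fixed $x$,

$$\Big|\int_{s_0}^s\nu\,\zeta^{-1/2}\Big|\le C\eta,\qquad \Big|\int_{s_0}^s\nu\,\zeta^{-3/2}\Big|\le C\eta\,\zeta(s,x)^{-1/2}.$$

So for small $\eta$ the integral operator is a contraction of the ball. Any other solution with $u\to0$ analytically at $s_0$ lies in such a ball once $r$ and the interval are reduced, which gives local uniqueness. Finally, a small change of $X_0$ on $\mathcal K_r$ changes the operator, and hence its fixed point, by a proportional amount. ∎

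Put $U=(Y,w)$. By an *SFS solution* we mean a smooth solution on one side of $t=0$ for which $h\Psi\to0$ and $U(h,\cdot)$ converges, both analytically, as $h\to\infty$. The limit of $U$ is called its *data*. We require that in the limit $\gamma$ is positive definite, $m>0$ and $\phi\in I$.

By (12), $\partial_tY=O(h)$, so $\partial_iY-\bar\partial_iY=-\xi_i\partial_tY\to0$. Hence the constraints pass to the limit:

$$R+6H^2-|\sigma|^2=6(\rho_S+mv^0),\qquad D_j\sigma^j{}_i-2\partial_iH=-3(n_SWw_i+mv_i).\tag{14}$$

So do the relations $d=\partial\gamma$ and, for the tachyon, $w_i=-\partial_i\phi$. Analytic data with all these properties are called *admissible*.

For the fluid one may choose $\gamma,K,v$ freely, subject to open inequalities, and solve (14) algebraically for $m$ and $w$. After removing three coordinate functions, twelve free functions remain. For the tachyon one chooses $\gamma,K,\phi$ and solves for $m$ and $v$, which leaves ten. These are the numbers of free functions in the respective general solutions. The inequalities hold near the Friedmann data on a torus.

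The following preliminary statement corresponds to the formal series of [10].

**Lemma 2.** *Admissible data with nowhere vanishing $H$ determine a unique SFS solution near $t=0$. It lies in $t<0$ if $H>0$, and in $t>0$ if $H<0$. Moreover $L=O(h^{-2-c})$ and $\Psi=O(h^{-1-c})$, so the pressure is integrable in $t$.*

*Proof.* Fix $0<\beta\le c/2$ and put $Z=h^{1+\beta}\Psi$. Let $(U,Z)$ and their gradients be close to those of the data and of $Z=0$. Then $h\xi=O(h^{-\beta})$, $Q=O(1)$ and $\Theta=3H+o(1)$. Eqs. (2), (12) and (13) give

$$L=O(h^{-2-c}),\qquad U'=O(h^{-1-\beta}),\qquad h^{1+\beta}L=O(h^{-1-\beta}).$$

For $h\le h_1$ the equations read

$$\begin{aligned}U(h)&=U(h_1)-\int_h^{h_1}U'\,d\tilde h,\\ Z(h)&=\Big(\frac h{h_1}\Big)^{1+\beta}Z(h_1)-\int_h^{h_1}\Big(\frac h{\tilde h}\Big)^{1+\beta}\tilde h^{1+\beta}L\,d\tilde h,\end{aligned}\tag{15}$$

with $U'$ and $L$ taken from (12)–(13). Lemma 1 applies on $h_0\le h\le h_1$ with $\nu=Ch^{-1-\beta}$. The lower limit $h_0$ must be large, but it is independent of $h_1\le\infty$.

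Taking $h_1=\infty$ gives a solution, which is smooth by the equations. Conversely, in any SFS solution with these data, (13) gives $\Psi=O(h^{-1-c})$ and so $Z\to0$. Uniqueness follows. Since $L$ has the sign of $H$ and $\Psi(\infty)=0$, the solution lies on the stated side.

It remains to propagate the subsidiary conditions. The difference $d-\partial\gamma$ is independent of $t$ and vanishes at $t=0$.

For the tachyon, consider the one-form $z_\mu=w_\mu+\partial_\mu\phi$. By (3) and (4), both $z$ and its exterior derivative vanish on contraction with $w^\mu$. Hence $z$ is invariant under the flow of any multiple of $w^\mu$, in particular of $\partial_h+(Lw^j/\Delta)\bar\partial_j$. This flow and its Jacobian converge as $h\to\infty$. The pull-back of $z$ to the level surfaces is $\omega_i+\bar\partial_i\phi$, which tends to zero. Therefore $z=0$.

In both cases we now have $\nabla_\mu T^{\mu\nu}=0$. Let $M_0$ and $M_i$ be the $00$ and $0i$ components of $G_{\mu\nu}-3T_{\mu\nu}$. By (5) its spatial part is $M_0\gamma_{ij}$, and the Bianchi identity gives

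$$\partial_tM_0+6HM_0=D^iM_i,\qquad \partial_tM_i+3HM_i=\partial_iM_0.\tag{16}$$

As $K$ is bounded, $J=\int_\Sigma(M_0^2+M_iM^i)\sqrt\gamma\,d^3x$ obeys $|\dot J|\le CJ$. By (14), $J\to0$ as $t\to0$. Hence $J=0$. ∎

Lemma 2 contains the paradox in its general form: data reached in expansion cannot start a solution to the future.

### 3.4 The junction law

Let an incoming SFS solution have data $U_-$ with $H_->0$. We glue to it an SFS solution in $t>0$, with data $U_+$ and $\gamma_+=\gamma_-$. Square brackets denote jumps.

On both sides $p/\partial_t\phi\to n_S$, so the pressure $Wp$ behaves as $n_S\,\partial_t\!\int^\phi W$. We therefore extend the equation of state to $t=0$ by adding to $T_{ij}$ the term

$$P\,\gamma_{ij}\,\delta(t),\qquad P=n_S\int_{\phi_-}^{\phi_+}W\,d\phi.\tag{17}$$

For the fluid this only parametrizes an arbitrary isotropic impulse $P(x)$. For the tachyon it is a prescription, which Section 4 will derive.

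The glued solution is called a *crossing* if, in the sense of distributions, it obeys the Einstein equations and the dust is separately conserved. The metric is Lipschitz and its second derivatives are measures, so no ambiguous product of distributions occurs.

**Theorem 1.** *A crossing exists if and only if*

$$n_S\int_{\phi_-}^{\sup I}W\,d\phi>\tfrac43H_-\quad\text{everywhere on }\Sigma,\tag{18}$$

*which always holds for the fluid. It is unique near $t=0$, and its data are given by*

$$\begin{gathered}[\gamma_{ij}]=[\sigma_{ij}]=[v_i]=[m]=0,\qquad H_+=-H_-,\\ P=n_S\int_{\phi_-}^{\phi_+}W\,d\phi=\tfrac43H_-,\qquad [\,w_i+\partial_i\phi\,]=0.\end{gathered}\tag{19}$$

*Proof.* Suppose that a crossing exists. The only singular part of the Einstein tensor is $([K_{ij}]-3[H]\gamma_{ij})\delta(t)$, in its spatial components [12]. Equating it to $3P\gamma_{ij}\delta(t)$ gives

$$[\sigma_{ij}]=0,\qquad [H]=-\tfrac32P.\tag{20}$$

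Conservation of the dust is equivalent to $[mv^0]=[mv_i]=0$, that is, to continuity of $m$ and $v$.

The first constraint (14) now gives $H_+^2=H_-^2$. By Lemma 2 a solution in $t>0$ has $H_+<0$. So $H_+=-H_-$ and $P=\frac43H_-$. Since $W>0$, Eq. (17) has a solution $\phi_+\in I$ exactly when (18) holds. That solution is unique and analytic.

The jump of the second constraint (14) is

$$[\,n_SWw_i\,]=-\tfrac43\partial_iH_-=-\partial_iP.\tag{21}$$

For the fluid this is the last relation in (19). For the tachyon that relation holds by definition, and (21) follows from (17), because $Ww_i=-\partial_i\int^\phi W$.

Conversely, these computations show that the data (19) are admissible. Lemma 2 provides a unique outgoing solution. The field equations hold for $t\ne0$ with integrable sources, and their singular parts match by (20). ∎

For a fluid in a Friedmann universe, (19) reproduces the reflection of [3, 4]. In general, time reflection maps $(K,w,v)$ to $(-K,-w,-v)$, so it can agree with (19) only if $\sigma=v=0$ on $\Sigma$. In that case (14) gives $n_Sw_{-i}=\frac23\partial_iH_-$, and (21) gives $w_+=-w_-$. By uniqueness, *the fluid crossing is mirror-symmetric if and only if the shear and the dust velocity vanish at the singularity*.

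Eq. (21) is the analogue of the pressure impulse of incompressible hydrodynamics [18]. Being a gradient, it leaves the circulation of $w$ unchanged.

The tachyon potential of [2], in the regime relevant here [7], is

$$W=\frac{\Lambda\sqrt{(1+k)\cos^2\vartheta-1}}{\sin^2\vartheta},\qquad \vartheta=\tfrac32\sqrt{\Lambda(1+k)}\;\phi,\qquad k>0.$$

At the SFS the field is moving towards a double pole of $W$. The integral in (18) diverges, so *this model always has a crossing*. The field jumps forward and lands short of the pole, with its Lagrangian unchanged. Its field equation (4) also holds across $t=0$, if $W_{,\phi}\,p$ is read by the same rule as $Wp$. Both sides then have the singular part $n_S[W]\delta(t)$.

## 4. Smooth crossing

### 4.1 Deformed equations of state

We now let the exotic component stretch slightly beyond its maximal volume, at the cost of a very large pressure. Smoothing by a change of the equation of state was proposed in [3, 4]. It parallels the treatment of mechanical impacts by stiff potentials [19].

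Let $f$ be any positive analytic function on $(0,\infty)$ such that

$$\int_0^1f\,dy<\infty,\qquad E(y):=\int_0^y\tilde yf(\tilde y)\,d\tilde y\to\infty\quad\text{as }y\to\infty.$$

Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. Choose $q$ with $1/(1+c)<q<1$. For small $\epsilon>0$ put $h_\epsilon=\epsilon^{-q}$ and

$$\kappa_\epsilon(h)=\chi(h/h_\epsilon)\,\kappa(h)+\big(1-\chi(h/h_\epsilon)\big)\,\epsilon^2f(\epsilon h).\tag{22}$$

This defines a smooth equation of state $n_\epsilon,p_\epsilon,\rho_\epsilon$, equal to the original one for $h\le h_\epsilon$. It obeys the null energy condition, since $\rho_\epsilon+p_\epsilon=n_\epsilon h>0$. The profiles $f=1$ and $f=y^{-1/3}$ correspond to the elastic laws of Hooke and Hertz.

**Theorem 2.** *Take an incoming SFS solution satisfying (18), and any $f,\chi,q$ as above. There is $t_0>0$ such that, for all small $\epsilon$, the deformed Einstein–matter equations have a $C^\infty$ solution on $[-t_0,t_0]\times\Sigma$ that equals the incoming solution until $h$ reaches $h_\epsilon$. As $\epsilon\to0$ it converges to the crossing of Theorem 1 in the following sense.*

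1. *The fields $\gamma,\sigma,v,m$ converge uniformly.*
2. *The fields $H,w_i,\phi$ stay bounded. They and $h$ converge locally uniformly for $t\neq0$.*
3. *The tensor $T_{\mu\nu}$ converges as a distribution, and the limit includes the term (17).*

*Moreover, at each $x$ the minimum over $t$ of the energy density $W\rho_\epsilon$ tends to $\rho_S-H_-(x)^2$.*

The proof occupies the next two subsections.

### 4.2 The limiting motion inside the layer

Introduce $y=\epsilon h$, $\tau=t/\epsilon$ and $y_\epsilon=\epsilon h_\epsilon\to0$. By (2) and $q(1+c)>1$,

$$\int_{y_\epsilon}^\infty\big|\epsilon^{-2}\kappa_\epsilon(y/\epsilon)-f(y)\big|\,dy\le\frac1\epsilon\int_{h_\epsilon}^\infty\kappa\,dh+\int_0^{2y_\epsilon}f\,dy\to0.\tag{23}$$

Integrating $dn_\epsilon/dh=-n_\epsilon\kappa_\epsilon$ and $d\rho_\epsilon/dh=-n_\epsilon h\kappa_\epsilon$ then gives

$$n_\epsilon\to n_S,\qquad \rho_\epsilon\to\rho_S-n_SE(y),\qquad p_\epsilon/h\to n_S.\tag{24}$$

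These limits are uniform for bounded $y\ge y_\epsilon$. They are also uniform on complex neighbourhoods of compact subsets of $y>0$.

We will show that in the limit $\gamma,d,\sigma,v,m$ are frozen in the layer, while

$$\partial_\tau H=-\tfrac32n_SW\,y,\qquad \partial_\tau\phi=y,\qquad f(y)\,\partial_\tau y=3H-\lambda E(y).\tag{25}$$

The orbit of (25) leaving $y=0$ at $\tau=0$ with the incoming data is

$$H=H_--\tfrac32n_S\int_{\phi_-}^{\phi}W,\qquad n_SW(\phi)\,E(y)=H_-^2-H^2,\qquad d\tau=\frac{d\phi}{y},\tag{26}$$

as differentiation confirms. The function $E$ increases from $0$ to $\infty$. Thus $y>0$ for $\phi_-<\phi<\phi_+$, and $y$ returns to zero exactly at the values $H=-H_-$, $\phi=\phi_+$ of (19). Near both ends $d\tau=f\,dy/(3H-\lambda E)$, so the duration is finite.

By (26) and compactness of $\Sigma$, we can fix $y_1>0$ so small that $|3H-\lambda E|\ge 2H_-$ on all orbits wherever $y\le2y_1$. Each orbit then consists of a rising arc with $y\le y_1$, a middle arc with $y\ge y_1$, and a falling arc with $y\le y_1$.

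### 4.3 Convergence

We need one consequence of Lemma 1.

**Lemma 3.** *Let $X_*(s,x)$ be analytic in $x$ and solve $\partial_sX=F_0(s,X)$ on a compact interval. Let $F_0$ be holomorphic in $X$ near these orbits, with a bound integrable in $s$. Let $F_\epsilon(s,x,X,\partial X)$ be holomorphic for such $X$ and for $\partial X$ in any given bounded set, with a bound whose integral over $s$ tends to zero.*

*If the initial values converge analytically to those of $X_*$, then for small $\epsilon$ the equation $\partial_sX=F_0+F_\epsilon$ has a solution on the whole interval. It converges analytically to $X_*$, uniformly in $s$. The same holds on subintervals that exhaust the interval as $\epsilon\to0$.*

*Proof.* Let $\Phi_s$ be the flow of $F_0$. It is holomorphic in the initial value, and its Jacobian and inverse Jacobian are bounded. The substitution $X=\Phi_s(\tilde X)$ gives $\partial_s\tilde X=(D\Phi_s)^{-1}F_\epsilon$. Lemma 1 applies with fixed $r$ and $\eta\to0$. ∎

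The gradient term in (7) is not small in the layer. To handle it we put $\ell=|\ln\epsilon|$ and use $\hat w=w/\ell$ as the unknown, with limit $\hat w=0$. The gradient term then carries a factor $1/\ell$. All positive powers of $\ell$ will be accompanied by positive powers of $\epsilon$. We recover $w$ itself afterwards.

**Rising arc.** Use $y\in[y_\epsilon,y_1]$ as time, with unknowns $X=(Y,\hat w,\tau)$ and $\tau=\Psi/\epsilon$. The initial values are those of the incoming solution at $h=h_\epsilon$. They converge analytically to $(Y_-,0,0)$, because $\tau=O(\epsilon^{q(1+c)-1})$ by Lemma 2.

Let $X$ be near the limiting orbit and $\bar\partial X$ bounded. Then $\xi=O(\epsilon)$, $h\xi=O(1)$ and $w/h=O(\ell\epsilon^q)$. With (24) this gives, uniformly,

$$e/h\to1,\qquad \Delta/h\to1,\qquad Q=O(\ell^2),\qquad \Theta\to3H-\lambda E,\qquad b\to b_\infty.$$

The $Q$ term of (13) contributes $O(\epsilon\ell^2y^{-3})$ to $\partial_y\tau=L/\epsilon^2$. Its integral from $y_\epsilon$ is $O(\ell^2\epsilon^{2q-1})$, which tends to zero since $q>\frac12$. Using (23), we can therefore write (12)–(13) as

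$$\partial_y\tau\simeq\frac{f}{3H-\lambda E},\qquad \partial_yY\simeq\frac{y\,f\,b_\infty}{3H-\lambda E},\qquad \partial_yw_i\simeq\bar\partial_i\tau.\tag{27}$$

Here $\simeq$ means equality up to a holomorphic remainder whose bound tends to zero in $L^1(dy)$. In particular $\partial_y\hat w\simeq0$. By (11), the first two equations are (25) with $y$ as the parameter. Lemma 3 gives existence and convergence up to $y=y_1$.

**Middle arc.** Use $\tau$ as time, with $X=(Y,\hat w,y)$. Eq. (8) can be rearranged as

$$\Big(\kappa_\epsilon+\frac{|w|^2}{he^2}\Big)\partial_th=3H+\frac{\lambda\rho_\epsilon h}{n_\epsilon e}+\frac{D_iw^i-(\kappa_\epsilon+1/h)\,w^i\partial_ih}{e}+\frac{w^i\partial_tw_i-K_{ij}w^iw^j}{e^2}.$$

On this arc $h$ and $e$ are of order $1/\epsilon$, $\kappa_\epsilon=\epsilon^2f(y)$, and $\partial_tw=O(1/\epsilon)$ by (7). Together with (7) and (10) we obtain

$$\begin{gathered}\big(f+O(\epsilon\ell^2)\big)\,\partial_\tau y=3H-\lambda E+o(1),\\ \partial_\tau Y=y\,b_\infty+o(1),\qquad \partial_\tau w_i=-\partial_iy+o(1).\end{gathered}\tag{28}$$

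In particular $\partial_\tau\hat w=o(1)$. The system for $X$ is holomorphic and quasilinear, and all coefficients of spatial derivatives tend to zero.

Its data lie on the analytic graph $\tau=\tau_\epsilon(x)$ reached by the rising arc. The shift $s=\tau-\tau_\epsilon(x)$ replaces $\partial_i$ by $\partial_i-(\partial_i\tau_\epsilon)\partial_s$. The matrix multiplying $\partial_sX$ is then $1+o(1)$, so the system keeps its form. Near each point of $\Sigma$, Lemma 3 gives existence and convergence until slightly after the limiting orbit returns to $y=y_1$.

Near this return time the classical Cauchy–Kovalevskaya theorem extends the solutions, with uniform bounds, to a fixed complex neighbourhood in $(s,x)$. By Vitali's theorem they converge there. Since $\partial_\tau y<0$ at the return, the implicit function theorem shows that the exit surface $y=y_1$ is an analytic graph. This graph and the values of $X$ on it converge analytically.

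**Falling arc.** Apply Lemma 3 to (27) again, now from $y_1$ down to $y_\epsilon$. On the final surface $h=h_\epsilon$ we have $\Psi=O(\epsilon)$. By (26), $Y$ converges analytically there to the value $Y_+$ of (19).

**The impulse.** Analytic convergence implies convergence of spatial derivatives. Integrating the last equations of (27) and (28) therefore shows that $w$ itself converges analytically on all three arcs. On the middle arc its limit obeys

$$\partial_\tau(w_i+\partial_i\phi)=-\partial_iy+\partial_iy=0.$$

On the other two arcs the same combination equals $w_i+\bar\partial_i\phi-y\,\bar\partial_i\tau$. Its $y$-derivative vanishes, because $\partial_yw_i=\bar\partial_i\tau$ and $\partial_y\phi=y\,\partial_y\tau$. Evaluating it at the two ends $y=0$ gives $[w_i+\partial_i\phi]=0$. Thus $U\to U_+$ on the final surface.

**Outgoing region.** For $h\le h_\epsilon$ the equation of state is the original one. Choose $\beta\le c/2$ so small that $q(1+\beta)<1$. On the final surface we then have $Z=O(\epsilon^{1-q(1+\beta)})\to0$.

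Solve (15) with $h_1=h_\epsilon$, down to a large $h_0$ independent of $\epsilon$. The outgoing solution of Theorem 1 solves the same equations, and its values at $h_\epsilon$ also tend to $(U_+,0)$. By Lemma 1 the difference of the two solutions tends to zero analytically, uniformly for $h_0\le h\le h_\epsilon$. In particular the deformed solution reaches a time $t_0>0$ independent of $\epsilon$.

**Completion of the proof.** Along each line of fixed $x$, the time $t$ increases through the successive regions. At every interface the solutions on both sides obey (12)–(13). These equations have smooth coefficients and express all transverse derivatives through the common data. The assembled solution is therefore $C^\infty$. The subsidiary conditions and the constraints hold at $t=-t_0$, and they propagate as in Lemma 2.

The three arcs occupy a time interval of length $O(\epsilon)$. During it $\gamma,\sigma,v,m$ stay within $o(1)$ of their values on $\Sigma$, and $H,w,\phi$ stay bounded. Outside it $U$ and $\Psi$ converge uniformly as functions of $(h,x)$, and $\Psi$ is strictly monotonic in $h$. This proves statements 1 and 2.

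All terms of $T_{\mu\nu}$ other than $Wp_\epsilon\gamma_{ij}$ are bounded, as in (5) and (9), and they converge for $t\ne0$. Outside the layer $Wp\,|L|=O(h^{-1-c})$, so dominated convergence in $h$ yields the regular part of the pressure. The layer shrinks to $t=0$, the pressure in it is positive, and

$$\int_{\rm layer}Wp_\epsilon\,dt\;\to\;n_S\int W\,y\,d\tau=n_S\int_{\phi_-}^{\phi_+}W\,d\phi=P.$$

This proves statement 3 and derives the prescription (17).

Finally, $W\rho_\epsilon\ge\rho_S$ outside the layer. Inside it, (24) and (26) give $W\rho_\epsilon\to\rho_S-H_-^2+H^2$ uniformly. The minimum of this expression is attained at $H=0$. This completes the proof of Theorem 2. ∎

### 4.4 Interpretation

The comparison with a bouncing ball, made in [3, 4], can now be made quantitative. For the fluid, Eq. (26) says that $H^2+n_SE(y)$ is conserved at each point of space, like the sum of a kinetic and an elastic energy. For $f=1$ the motion is half an oscillation, $H=H_-\cos\Omega\tau$ with $\Omega^2=9n_S/2$. The profile $f$ determines the duration and the peak pressure, but not the outcome (19).

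The product rule ${\rm sgn}(t)\,\delta(t)=0$, used for energy conservation in [4], also follows from the dynamics. Across the layer $\int HWp_\epsilon\,dt$ tends to $-\frac23\int H\,dH=0$.

One feature of the smooth process is invisible in the distributional limit. For the anti-Chaplygin gas and the tachyon, the energy density dips to $-H_-^2$, however thin the layer is. In a flat Friedmann universe this is unavoidable, since by (1) the exotic component must cancel the dust density at the turning point.

The results are local in time, and they assume analytic data. Analyticity is the natural setting here, because $dp/d\rho=-1/(h\kappa)$ is negative and the sound equation is elliptic. We make no claim for data that are merely smooth.
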